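\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}

\title{Real spectrum and sharp mode stability of self-similar wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linearization around the explicit self-similar wave map from $(d+1)$-dimensional Minkowski space to the $d$-sphere, $d\geq3$. We prove that all co-rotational eigenvalues are real, which answers a question of Bizo\'n. Without any symmetry assumption, we identify the least damped mode in every dimension and show that the spectral gap is asymptotic to $2.899\ldots/d$. We also prove that non-real eigenvalues occur in every dimension once the symmetry is dropped.
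\end{abstract}

\maketitle

\section{Introduction}

A map $u:\R^{1,d}\to\mathbb S^d\subset\R^{d+1}$ is called a wave map if it is a critical point of the action
\[
S(u)=\int_{\R^{1,d}}\left(|\nabla u|^2-|\partial_tu|^2\right).
\]
For $d\geq3$ the Euler-Lagrange equation is energy-supercritical, and it is a basic model for singularity formation in geometric wave equations. A co-rotational map $u(t,r\vartheta)=(\vartheta\sin\psi(t,r),\cos\psi(t,r))$, $\vartheta\in\mathbb S^{d-1}$, is a wave map precisely when
\[
\psi_{tt}-\psi_{rr}-\frac{d-1}{r}\psi_r+\frac{(d-1)\sin(2\psi)}{2r^2}=0.
\]
This equation has the solution
\begin{equation}\label{eq:sol}
\psi^T(t,r)=2\arctan\left(\frac{r}{\sqrt{d-2}\,(T-t)}\right),
\end{equation}
which blows up at time $T$. It is due to Shatah \cite{Sha88} and Turok and Spergel \cite{TS90} for $d=3$, and to Bizo\'n and Biernat \cite{BB15} for $d\geq4$.

The stability of \eqref{eq:sol} is governed by a non-self-adjoint eigenvalue problem. The solution is called mode stable if all modes with eigenvalue in $\Re\la\geq0$ come from symmetries. In the co-rotational class this was proved by Costin, Donninger and Xia \cite{CDX16} for $d=3$, and by Costin, Donninger and Glogi\'c \cite{CDG17} for all $d$. It is the spectral input for the nonlinear results \cite{Don11,ChDG17,Glo25}. The symmetry assumption was removed by Weissenbacher, Koch and Donninger \cite{WKD25} for $d=3$, and by Donninger and Moscatelli \cite{DM26a} for $d\geq4$, who then deduced nonlinear stability \cite{DM26b}. The proofs in \cite{CDG17,WKD25,DM26a} use quasi-solutions to a recurrence relation, and the survey \cite{Don24} asks for more conceptual methods.

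These theorems do not locate the eigenvalues in the left half-plane, which determine how fast perturbations decay. To our knowledge, that part of the spectrum is known mainly from co-rotational numerics. Bizo\'n \cite{Biz05} computed twelve eigenvalues for $d=3$ and found all of them to be real. He noted that deformations of the potential destroy this property and left its explanation as an open question. The same observation was made for $4\leq d\leq8$ in \cite{BB15}.

In this paper we answer Bizo\'n's question for all $d\geq3$ by identifying the stable co-rotational eigenvalues with the spectrum of an explicit self-adjoint operator. We then drop the symmetry and determine the mode that realizes the \emph{optimal} spectral gap. This mode is co-rotational only for $4\leq d\leq10$, and the gap closes as $d\to\infty$. Finally, we show that the reality of the spectrum does not extend to general perturbations in any dimension.

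\section{The spectral problem}

Throughout the paper $k=d-2\geq1$.

\subsection{Mode solutions}
Let $y=r\vartheta/(T-t)$, so that the backward light cone of the singularity corresponds to $|y|\leq1$. In stereographic coordinates on $\mathbb S^d$ the solution \eqref{eq:sol} is $y/\sqrt k$. Adding the perturbation $(T-t)^{-\la}(k+|y|^2)F(y)$ and linearizing gives, see \cite[\S2]{DM26a},
\begin{equation}\label{eq:pde}
\left[\Delta-(\Lambda+\la)(\Lambda+\la+1)+\frac{4(k+1)(k-|y|^2)}{(k+|y|^2)^2}+\frac{4K}{k+|y|^2}\right]F=0,
\end{equation}
where $\Lambda=y\cdot\nabla$ and $(KF)_i=\sum_j(y_i\partial_j-y_j\partial_i)F_j$.

\begin{definition}
A number $\la\in\C$ is an \emph{eigenvalue} if \eqref{eq:pde} has a non-zero solution $F\in C^\infty(\overline{\mathbb B^d},\C^d)$.
\end{definition}

\subsection{Sectors}
We use the decoupling from \cite{WKD25,DM26a}. The operator $K$ acts symmetrically on the $\C^d$-valued spherical harmonics of degree $\ell$. It vanishes for $\ell=0$, and for $\ell\geq1$ its eigenvalues are $m=\ell+k$, $m=1$ and $m=-\ell$. We call these pairs $(\ell,m)$, together with $(0,0)$, \emph{sectors}. Projecting \eqref{eq:pde} onto a sector gives, with $\rho=|y|$,
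\begin{equation}\label{eq:ode}
(1-\rho^2)f''+\left[\frac{k+1}{\rho}-2(\la+1)\rho\right]f'-\la(\la+1)f-V_{\ell,m}(\rho)f=0,
\end{equation}
where
\[
V_{\ell,m}(\rho)=\frac{\ell(\ell+k)}{\rho^2}-\frac{4(m-k-1)}{k+\rho^2}-\frac{8k(k+1)}{(k+\rho^2)^2}.
\]
Let $\Sigma_{\ell,m}$ be the set of $\la$ for which \eqref{eq:ode} has a non-zero solution in $C^\infty[0,1]$. By Frobenius theory such a solution is unique up to a factor and has the form $f(\rho)=\rho^\ell g(\rho^2)$, with $g$ analytic in a neighborhood of $[0,1]$. The set of all eigenvalues is therefore the union of the sets $\Sigma_{\ell,m}$.

For $\ell=1$ the modes are $F(y)=g(|y|^2)Ly$ with a constant matrix $L$. If $L$ is the identity we get the \emph{co-rotational} sector $(1,k+1)$, where \eqref{eq:ode} is the problem studied in \cite{Biz05,BB15,CDG17}. Antisymmetric matrices give the \emph{twist} sector $(1,1)$, and symmetric trace-free matrices give the \emph{shear} sector $(1,-1)$. The symmetry modes account for $\la=1$ in the sectors $(0,0)$ and $(1,k+1)$, and for $\la=0$ in the sectors $(0,0)$, $(1,1)$ and $(2,k+2)$, see \cite[\S2]{DM26a}.

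\subsection{Main results}
The first theorem describes the whole co-rotational spectrum.

\begin{thm}\label{thm:real}
Let $d\geq3$. All co-rotational eigenvalues are real, and they form an infinite sequence $1=\la_0>\la_1>\la_2>\cdots$. Moreover,
\[
-\frac35<\la_1<-\frac12,\qquad |\la_n+n+1|\leq2\sqrt{\frac{d-1}{d-2}}\quad(n\geq1),\qquad \lim_{n\to\infty}(\la_n+n+1)=0.
\]
\end{thm}

The second theorem is the sharp form of mode stability without symmetry.

\begin{thm}\label{thm:gap}
Let $d\geq3$. The eigenvalues $0$ and $1$ arise only from symmetry modes. There is a real eigenvalue $-\omega_d<0$ such that every eigenvalue $\la\notin\{1,0,-\omega_d\}$ satisfies $\Re\la<-\omega_d$. The eigenvalue $-\omega_d$ belongs to exactly one sector.
\begin{enumerate}
\item[(i)] For $d=3$ this is the twist sector, and $0.47<\omega_3<0.5$.
\item[(ii)] For $4\leq d\leq10$ it is the co-rotational sector, and $0.5<\omega_d=-\la_1<0.59$.
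\item[(iii)] For $d\geq11$ it is the shear sector, and $\frac2{d-2}<\omega_d<\frac8{d-2}$. As $d\to\infty$,
\[
\omega_d=\frac{C}{d}+O(d^{-2}),\qquad C=4\int_0^1e^{(s^2-1)/2}\,ds=2.899\ldots
\]
\end{enumerate}
\end{thm}

It is natural to ask whether all eigenvalues of \eqref{eq:pde} are real. They are not.

\begin{thm}\label{thm:complex}
For every $d\geq3$ the sector $(d-2,2-d)$ has a non-real eigenvalue with $\Re\la>1-d$.
\end{thm}

Theorem \ref{thm:gap} contains the mode stability theorems of \cite{CDX16,CDG17,WKD25,DM26a}, and its proof does not use them. All our statements concern mode solutions; we do not address rates of convergence for the nonlinear flow. The proofs can be checked by hand, and the only longer piece of arithmetic is tabulated in the appendix.

\section{The supersymmetric problems}

\subsection{A family of Heun equations}
Let $\theta=x\partial_x$. For real parameters $p>-1$ and $a,b,c,c'$ we consider
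\begin{equation}\label{eq:family}
\left[\frac4x\,\theta(\theta+p)-(2\theta+\la+a)(2\theta+\la+b)+\frac{c}{k+x}+\frac{kc'}{(k+x)^2}\right]g=0.
\end{equation}
We call $\la$ an eigenvalue of \eqref{eq:family} if there is a non-zero solution analytic near $[0,1]$. The equation is symmetric in $a$ and $b$. The substitution $f(\rho)=\rho^\ell g(\rho^2)$ turns \eqref{eq:ode} into \eqref{eq:family} with
\begin{equation}\label{eq:par}
p=\ell+\tfrac k2,\qquad \{a,b\}=\{\ell,\ell+1\},\qquad c=4(m-k-1),\qquad c'=8(k+1).
\end{equation}
Suppose that $a+b=2p-k+1$, as is the case in \eqref{eq:par}. Put
\[
\rho=\tanh s,\qquad \nu=\la-\tfrac{k+1}2,\qquad P(s)=(k+1)\cosh^2s-1,
\]
and
\begin{equation}\label{eq:chi}
\chi(s)=\rho^{p+\frac12}(1-\rho^2)^{\frac\nu2}g(\rho^2).
\end{equation}
Then \eqref{eq:family} takes the normal form
\begin{equation}\label{eq:normal}
-\chi''+\left[\frac{p^2-\frac14}{\sinh^2s}-\frac{(b-a)^2-1}{4\cosh^2s}-\frac cP-\frac{kc'(P+1)}{(k+1)P^2}\right]\chi=-\nu^2\chi.
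\end{equation}

\subsection{Eigenvalue correspondence}
In \cite{CDG17,WKD25,DM26a} a supersymmetric factorization is used to remove symmetry eigenvalues. We use the same device to remove the double pole at $x=-k$, which is possible in infinitely many sectors. The \emph{supersymmetric problem} of a sector in the following list is \eqref{eq:family} with $c'=0$ and the indicated parameters:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
\text{sector}&p&a&b&c\\ \hline
(\ell,\ell+k),\ \ell\geq1&\ell+1+\frac k2&\ell+1&\ell+2&4(\ell+k)\\
(1,1)&2+\frac k2&1&4&4\\
(\ell,-\ell),\ \ell\geq0&\ell-1+\frac k2&\ell-1&\ell&-4\ell
\end{array}
\end{equation}
We write $\tilde\Sigma_{\ell,m}$ for its set of eigenvalues. The problem for $(1,k+1)$ is the one in \cite{CDG17}, and those for $(1,1)$ and $(2,k+2)$ appear in \cite{DM26a}.

\begin{prop}\label{prop:susy}
We have
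\[
\Sigma_{\ell,\ell+k}=\tilde\Sigma_{\ell,\ell+k}\cup\{2-\ell\},\qquad
\Sigma_{1,1}=\tilde\Sigma_{1,1}\cup\{0\},\qquad
\Sigma_{\ell,-\ell}\cup\{-\ell-1\}=\tilde\Sigma_{\ell,-\ell}.
\]
\end{prop}

\begin{proof}
In the three rows of \eqref{eq:table} let $(\kappa,j)$ be $(\ell+\frac{k+1}2,0)$, $(\frac{k+3}2,1)$ and $(\frac{1-k}2-\ell,0)$, respectively. In each case $m=\kappa-kj+\frac{k-1}2$. Set
\[
\phi=\frac{\sinh^\kappa s\,\cosh^js}{P}=\frac{\rho^\kappa(1-\rho^2)^{-\nu_0/2}}{k+\rho^2},\qquad \nu_0=\kappa+j-2.
\]
The identities $P'\coth s=2(P+1)$, $P'\tanh s=2(P-k)$ and $P''=4P+2-2k$ give
\begin{align*}
\frac{\phi''}{\phi}&=\nu_0^2+\frac{\kappa(\kappa-1)}{\sinh^2s}-\frac{4(m+k-1)}P-\frac{8k}{P^2},\\
\phi\left(\frac1\phi\right)''&=\nu_0^2+\frac{\kappa(\kappa+1)}{\sinh^2s}-\frac{2j}{\cosh^2s}-\frac{4m}P.
\end{align*}
Let $Q=\partial_s-\phi'/\phi$ and $Q^*=-\partial_s-\phi'/\phi$. By these formulas, \eqref{eq:normal} reads $Q^*Q\chi=(\nu_0^2-\nu^2)\chi$ for the parameters \eqref{eq:par}, and $QQ^*\chi=(\nu_0^2-\nu^2)\chi$ for the parameters \eqref{eq:table}. Thus $Q$ maps solutions of the first equation to solutions of the second, and $Q^*$ maps them back.

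Fix $\la$, and let $\mathcal R_p$ be the space of functions \eqref{eq:chi} with $g$ analytic near $[0,1]$. We have
\[
\partial_s=(1-\rho^2)\partial_\rho,\qquad \frac{\phi'}\phi=\frac\kappa\rho+j\rho-\frac{2(k+1)\rho}{k+\rho^2}.
\]
Hence $\partial_s\mp\phi'/\phi$ maps $\mathcal R_p$ to $\mathcal R_{p-1}$, and to $\mathcal R_{p+1}$ if $p+\frac12=\pm\kappa$. Write $p$ for the value in \eqref{eq:par} and $\tilde p$ for the value in \eqref{eq:table}. It follows that $Q\mathcal R_p\subset\mathcal R_{\tilde p}$ and $Q^*\mathcal R_{\tilde p}\subset\mathcal R_p$ in all three cases. So eigenfunctions are mapped to eigenfunctions, unless they lie in $\ker Q=\langle\phi\rangle$ or $\ker Q^*=\langle1/\phi\rangle$, which requires $\nu=\pm\nu_0$.

In the first two cases $\nu_0\geq0$ and $1/\phi\notin\mathcal R_{\tilde p}$, while $\phi$ is an eigenfunction exactly for $\nu=-\nu_0$. This means $\la=2-\ell$ and $\la=0$, respectively. In the third case $\nu_0<0$ and $\phi\notin\mathcal R_p$, while $1/\phi$ is an eigenfunction exactly for $\nu=\nu_0$, that is, for $\la=-\ell-1$.
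\end{proof}

\section{Reality of the co-rotational eigenvalues}

\subsection{Reduction to a Jacobi matrix}
On $\ell^2(\N_0)$ let $(Nv)_n=nv_n$, with its natural domain $D(N)$. Put
\[
A_n=2(n+p+1),\qquad B_n=2(k+1)(n+1),\qquad e_n=\sqrt{A_nB_n},\qquad M_n=A_n+B_{n-1},
\]
so that $B_{-1}=e_{-1}=0$, and define $M$ on $D(N)$ by
\[
(Mv)_n=M_nv_n-e_nv_{n+1}-e_{n-1}v_{n-1}.
\]
The off-diagonal part has relative bound at most $2\sqrt{k+1}/(k+2)<1$ with respect to the diagonal. Hence $M$ is self-adjoint with compact resolvent. Furthermore,
\begin{equation}\label{eq:form}
\langle Mv,v\rangle=\sum_{n\geq0}\big|\sqrt{A_n}\,v_n-\sqrt{B_n}\,v_{n+1}\big|^2.
\end{equation}
The operator $M$ is diagonalized by the Meixner polynomials. With $q=1/(k+1)$ and $w_n=(p+1)_nq^n/n!$, let
\[
U_{nj}=(1-q)^{\frac{p+1}2}\sqrt{w_nw_j}\;{}_2F_1(-n,-j;p+1;-k).
\]
The matrix $U$ is real and symmetric. The orthogonality and recurrence relations of these polynomials \cite[\S9.10]{KLS10} state that
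\begin{equation}\label{eq:meixner}
U^2=I,\qquad M=2k\,UNU.
\end{equation}

The M\"obius transformation in the next proof is the one used in \cite{Biz05,BB15}.

\begin{lem}\label{lem:rec}
Let $E_n=2n+\la+a$. Suppose that $\mu_0,\mu_1,\ldots$ are non-zero complex numbers such that $2n\mu_n\to1$ and
\[
(k+1)E_nE_{n-1}-c'=\frac{k+1}{\mu_n\mu_{n-1}},\qquad n\geq1.
\]
Then $\la$ is an eigenvalue of \eqref{eq:family} if and only if
\begin{equation}\label{eq:sym}
\mu_n\big[E_n(M_n+k(\la+b))-c-c'\big]v_n=e_nv_{n+1}+e_{n-1}v_{n-1},\qquad n\geq0,
\end{equation}
has a non-zero solution $v\in D(N)$.
\end{lem}

\begin{proof}
Let $\zeta=x/(k+x)$ and $g(x)=(1-\zeta)^{(\la+a)/2}h(\zeta)$. Write $\Theta=\zeta\partial_\zeta$ and $E=2\Theta+\la+a$. Under this substitution $2\theta$ becomes $2\Theta-\zeta E$, and $2\theta+\la+a$ becomes $(1-\zeta)E$. After multiplication by $k+x=k/(1-\zeta)$, the operator in \eqref{eq:family} therefore becomes
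\begin{multline*}
\zeta^{-1}(2\Theta-\zeta E)(2\Theta+2p-\zeta E)-kE(2\Theta+\la+b-\zeta E)+c+c'(1-\zeta)\\
=4\zeta^{-1}\Theta(\Theta+p)-E\big[(2k+4)\Theta+2p+2+k(\la+b)\big]+(k+1)E\zeta E+c+c'(1-\zeta).
\end{multline*}
Its finite singular points are $0$, $q$ and $1$, and $x=1$ corresponds to $\zeta=q$. The solution $h=\sum h_n\zeta^n$ that is analytic at $0$ is determined by $h_0$, $h_{-1}=0$ and
\[
\frac{e_n^2}{k+1}h_{n+1}-\big[E_n(M_n+k(\la+b))-c-c'\big]h_n+\big[(k+1)E_nE_{n-1}-c'\big]h_{n-1}=0.
\]
Set $h_n=\pi_nv_n$, where $\pi_0=1$ and $\pi_{n+1}=(k+1)\pi_n/(e_n\mu_n)$. This turns the recurrence into \eqref{eq:sym}, and $\pi_{n+1}/\pi_n\to q^{-1/2}$.

If $\la$ is an eigenvalue, then $h$ is analytic at $q$ and hence in the unit disk, so $v$ decays geometrically. Conversely, if $v\in D(N)$, then the series for $h$ converges for $|\zeta|<\sqrt q$. This disk contains $[0,q]$, so $\la$ is an eigenvalue.
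\end{proof}

\subsection{A hidden self-adjoint operator}
For $c'=0$ we may take $\mu_n=1/E_n$, provided that no $E_n$ with $n\geq0$ vanishes. Then \eqref{eq:sym} becomes $J(\la)v=0$, where
\begin{equation}\label{eq:J}
J(\la)=M+k(\la+b)-c\,(2N+\la+a)^{-1}.
\end{equation}
The key observation is that this is the Schur complement of a \emph{linear} eigenvalue problem.

\begin{prop}\label{prop:H}
Let $c'=0$, let $b-a$ be an odd integer, and let $\gamma\in\C$ satisfy $\gamma^2=c/k$. Then $\la\in\C$ is an eigenvalue of \eqref{eq:family} if and only if $-\la$ is an eigenvalue of
\begin{equation}\label{eq:H}
H=\begin{pmatrix}2N+a&\gamma U\\ \gamma U&2N+b\end{pmatrix},\qquad D(H)=D(N)\oplus D(N).
\end{equation}
All eigenspaces of $H$ are one-dimensional. If $c\geq0$, then $H$ is self-adjoint, and all eigenvalues of \eqref{eq:family} are real.
\end{prop}

\begin{proof}
Since $b-a$ is odd, at most one of $\la+a$ and $\la+b$ belongs to $-2\N_0$. Interchanging $a$ and $b$ leaves \eqref{eq:family} unchanged and only swaps the two components in \eqref{eq:H}. We may therefore assume that $\la+a\notin-2\N_0$. By \eqref{eq:meixner}, a vector $(v',Uv)$ lies in $\ker(H+\la)$ if and only if
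\[
v'=-\gamma(2N+\la+a)^{-1}v\qquad\text{and}\qquad J(\la)v=0.
\]
The first claim now follows from Lemma \ref{lem:rec}. The second holds because a solution of $J(\la)v=0$ is determined by $v_0$. Finally, $\gamma$ is real if $c\geq0$.
\end{proof}

Operators of the type \eqref{eq:H} are known in quantum optics as two-photon asymmetric Rabi Hamiltonians. Connections between Heun equations, such Hamiltonians and non-commutative harmonic oscillators go back to Ochiai \cite{Och01}; see also \cite{Nak24,RBW26}. We need no results from that theory.

\subsection{Bounds for the largest eigenvalue}
We use the classical method of positive test vectors. Let $L$ be the sum of $M$ and a bounded real diagonal matrix, or the restriction of such a matrix to the indices $n\geq j$. The off-diagonal entries $-e_n$ are negative, so the lowest eigenvalue $\tau$ of $L$ is simple and has a strictly positive eigenvector $v$. For a positive sequence $\varphi\in D(N)$ we have $\tau\langle\varphi,v\rangle=\langle L\varphi,v\rangle$. Hence
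\begin{equation}\label{eq:barta}
\pm L\varphi\geq0\ \text{ entrywise and }\ L\varphi\neq0\quad\Longrightarrow\quad\pm\tau>0.
\end{equation}

\begin{lem}\label{lem:test}
Let $\alpha>-2$, $\alpha\neq0$, $\beta,c\in\R$ and $\delta>0$. Define
\[
W_n=k(\beta-\delta)+\frac{\delta(2p-\alpha-\delta)}{2n+\alpha+\delta+2}+\frac{(k+1)\alpha\delta-c}{2n+\alpha},\qquad n\geq0,
\]
and suppose that not all $W_n$ vanish. The lowest eigenvalue of $L=M+k\beta-c(2N+\alpha)^{-1}$ is positive if all $W_n\geq0$, and negative if all $W_n\leq0$.
\end{lem}

\begin{proof}
Define a positive, geometrically decaying sequence by $\varphi_0=1$ and
\[
\frac{\varphi_{n+1}}{\varphi_n}=\sqrt{\frac{A_n}{B_n}}\,\frac{2n+\alpha+2}{2n+\alpha+\delta+2}.
\]
Then
\[
\frac{(M\varphi)_n}{\varphi_n}=\frac{\delta A_n}{2n+\alpha+\delta+2}-\frac{\delta B_{n-1}}{2n+\alpha}.
\]
Expanding in partial fractions gives $(L\varphi)_n=W_n\varphi_n$, and \eqref{eq:barta} applies.
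\end{proof}

In the first two rows of \eqref{eq:table} we have $c>0$. There $H$ is self-adjoint and bounded below, with compact resolvent, so $\tilde\Sigma_{\ell,m}$ is real and has a largest element $\tilde\la_{\ell,m}$.

\begin{lem}\label{lem:top}
The following bounds hold.
\begin{enumerate}
\item[(a)] $-0.6<\tilde\la_{1,k+1}<-0.5$ for all $k$. Also, $\tilde\la_{1,k+1}>-0.59$ for $k\leq8$, and $\tilde\la_{1,k+1}<-0.55$ for $k=9$.
\item[(b)] $-0.5<\tilde\la_{1,1}<-0.47$ for $k=1$, and $\tilde\la_{1,1}<-0.6$ for $k\geq2$.
\item[(c)] $\tilde\la_{\ell,\ell+k}<-0.6$ for all $\ell\geq2$ and all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $\la>-a$ the block $2N+\la+a$ of $H+\la$ is positive, and its Schur complement is $k^{-1}UJ(\la)U$. So the lowest eigenvalue of $J(\la)$ has the sign of $\la-\tilde\la_{\ell,m}$. We apply Lemma \ref{lem:test} with $\alpha=\la+a$ and $\beta=\la+b$. All decimals in the following table are exact.
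\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
\text{sector}&k&\la&\delta&W_n&\text{sign}\\ \hline
(1,k+1)&\text{all}&-0.5&2.5&\frac{2.5k}{2n+6}-\frac{0.25(k+1)}{2n+1.5}&+\\
(1,k+1)&\text{all}&-0.6&2.8&-0.4k+\frac{2.8(k-0.2)}{2n+6.2}-\frac{0.08(k+1)}{2n+1.4}&-\\
(1,k+1)&\leq8&-0.59&2.7&-0.29k+\frac{2.7(k-0.11)}{2n+6.11}-\frac{0.193(k+1)}{2n+1.41}&-\\
(1,k+1)&9&-0.55&2.45&\frac{22.295}{2n+5.9}-\frac{4.475}{2n+1.45}&+\\
(1,1)&1&-0.47&3.53&\frac{3.3182}{2n+6.06}-\frac{0.2582}{2n+0.53}&+\\
(1,1)&1&-0.5&4&-0.5+\frac2{2n+6.5}&-\\
(1,1)&\geq2&-0.6&3.4&\frac{3.4(k+0.2)}{2n+5.8}+\frac{1.36k-2.64}{2n+0.4}&+
\end{array}
\]
In rows 1, 4 and 5 it suffices to check $n=0$, because the ratio of the first fraction to the second increases with $n$. In rows 2 and 3 the cases $n=0,1$ are linear inequalities in $k$, and for $n\geq2$ the first two terms already have a negative sum. Rows 6 and 7 are immediate. This proves (a) and (b).

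For (c) take $\la=-0.6$ and $\delta=\beta$. Then $2p-\alpha-\delta=k+0.2$ and $\alpha\delta=(\ell+0.4)(\ell+1.4)>4\ell$. Hence $(k+1)\alpha\delta>c$, and all $W_n$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Here $a=2$, $b=3$ and $\gamma=2\sqrt{(k+1)/k}$. By Propositions \ref{prop:susy} and \ref{prop:H}, the co-rotational eigenvalues are $1$ and $\la_1>\la_2>\cdots$, where $-\la_n$ is the $n$-th eigenvalue of the self-adjoint operator $H$. Lemma \ref{lem:top}(a) gives the bounds on $\la_1$. For $0\leq s\leq1$ let $H_s$ be the operator \eqref{eq:H} with $\gamma$ replaced by $s\gamma$. The $n$-th eigenvalue of $H_0$ is $n+1$, and $\|H_1-H_0\|=\gamma$. The min-max principle gives $|\la_n+n+1|\leq\gamma$.

For the limit we first claim that $U_{j+i,j}\to0$ as $j\to\infty$, for each fixed $i\in\mathbb Z$. The $j$-th column of $U$ is a unit eigenvector of $M$ with eigenvalue $2kj$. Dividing the eigenvalue equation by $j$, we see that every pointwise subsequential limit $(v_i)$ of $(U_{j+i,j})_i$ lies in $\ell^2(\mathbb Z)$ and satisfies $2v_i=\sqrt{k+1}\,(v_{i+1}+v_{i-1})$. The Fourier transform shows that $v=0$, which proves the claim.

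Now fix $0<\varepsilon<\frac12$ and let $z=n+1\pm\varepsilon$. The operators $R_a=(2N+a-z)^{-1}$ and $R_b=(2N+b-z)^{-1}$ have norm at most $1/\varepsilon$. For any $\varepsilon'>0$, up to errors of norm $\varepsilon'$ they are supported on the indices $j$ with $|2j-n|\leq4+1/\varepsilon'$. The claim therefore implies that $\|R_aUR_b\|\to0$ as $n\to\infty$. If $(v',v'')\in\ker(H_s-z)$, then $v''=-s\gamma R_bUv'$ and $v'=s^2\gamma^2R_aUR_bUv'$. Hence for large $n$ the numbers $n+1\pm\varepsilon$ are not eigenvalues of any $H_s$. The $n$-th eigenvalue of $H_s$ is continuous in $s$, so $|\la_n+n+1|<\varepsilon$.
\end{proof}

\section{The spectral gap}

It remains to treat the sectors $(\ell,1)$ with $\ell\geq2$ and the sectors $(\ell,-\ell)$.

\subsection{Sectors that do not affect the gap}

\begin{lem}\label{lem:others}
For $\ell\geq2$, every $\la\in\Sigma_{\ell,1}$ satisfies $\Re\la<-0.6$. For $\ell\geq1$, every $\la\in\Sigma_{\ell,-\ell}$ satisfies $\Re\la<1-\ell$. Finally, $\Sigma_{0,0}\subset\{1,0,-1,-2,\ldots\}$.
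\end{lem}

\begin{proof}
Let $m=1$, $\ell\geq2$ and $\Re\la\geq-0.6$. We use \eqref{eq:par} with $a=\ell+1$ and $b=\ell$. Then $E_n\neq0$ for $n\geq-1$, and $E_nE_{n-1}-8=E_{n-2}E_{n+1}$. So Lemma \ref{lem:rec} applies with $\mu_n=E_n/(E_{n-1}E_{n+1})$. Since $c+c'=4(k+2)$ and $M_n+k(\la+\ell)=(k+2)E_n-2\la$, equation \eqref{eq:sym} becomes
\begin{equation}\label{eq:twist}
(Mv)_n+k(\la+\ell)v_n=\frac{8\la}{E_{n-1}E_{n+1}}\,v_n.
\end{equation}
We have $|\la|\leq\frac32|E_{-1}|$, and $|\la|\leq|E_{n-1}|$ for $n\geq1$. Together with $|E_{n+1}|\geq2n+4.4$ this gives
\[
\left|\frac{8\la}{E_{n-1}E_{n+1}}\right|\leq\frac{10}{2n+3.6},\qquad n\geq0.
\]
Pairing \eqref{eq:twist} with $v$ and taking real parts yields $\langle Lv,v\rangle\leq0$ for $L=M+1.4k-10(2N+3.6)^{-1}$. On the other hand, Lemma \ref{lem:test} with $\delta=1.4$ gives
\[
W_n=\frac{1.4(2\ell+k-5)}{2n+7}+\frac{5.04(k+1)-10}{2n+3.6}>0.
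\]
Thus $L$ is positive definite, and $v=0$.

Now let $m=-\ell$. For $\ell=0$ we have $\gamma=0$, and $H$ has the eigenvalues $-1,0,1,\ldots$. For $\ell\geq1$ the number $\gamma\neq0$ is imaginary, so the off-diagonal part of $H$ is skew-adjoint. A unit vector $(v',v'')\in\ker(H+\la)$ has $v''\neq0$, and therefore
\[
-\Re\la=\ell-1+\langle2Nv',v'\rangle+\langle(2N+1)v'',v''\rangle>\ell-1.\qedhere
\]
\end{proof}

\subsection{The shear sector}
In the sector $(1,-1)$ we write $z=-\la=\xi+i\eta$. Here $A_n=2n+k+2$, and \eqref{eq:J} becomes
\[
J_z=M+k(1-z)+4(2N-z)^{-1}.
\]
By Lemma \ref{lem:others}, eigenvalues have $\xi>0$. For $0<\xi<1$, the number $-z$ is an eigenvalue if and only if $\ker J_z\neq\{0\}$. Let
\[
\sigma=\begin{cases}0.5&\text{if }k=1\text{ or }k\geq10,\\ 0.59&\text{if }2\leq k\leq8,\\ 0.55&\text{if }k=9.\end{cases}
\]

\begin{lem}\label{lem:Q}
If $0<\xi\leq\sigma$ and $0\neq v\in\ker J_z$, then
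\[
\mathcal Q:=\langle Mv,v\rangle+\sum_{n\geq0}\left[k(1-2\xi)+\frac{8n}{|2n-z|^2}\right]|v_n|^2>0.
\]
\end{lem}

\begin{proof}
We normalize $v_0=1$. If $\xi\leq\frac12$, then all terms are non-negative, and $v_1$ and $\sqrt{A_0}-\sqrt{B_0}\,v_1$ cannot both vanish. So $\mathcal Q>0$ by \eqref{eq:form}.

Now let $2\leq k\leq9$ and $\frac12<\xi\leq\sigma$. We claim that $|z|^2\leq4/k$. This is clear for real $z$. For non-real $z$, the identity $\Im\langle J_zv,v\rangle=0$ gives
\[
k\|v\|^2=\sum_{n\geq0}\frac{4|v_n|^2}{|2n-z|^2}\leq\frac{4\|v\|^2}{|z|^2}.
\]
Consequently $|2n-z|^2\leq4D_n(\xi)$, where $D_n(\xi)=n^2-n\xi+1/k$. For $n\geq1$ we have $kD_n(\xi)^2\geq4n(n-\xi)\geq n^2$. It follows by differentiation that $k(1-\xi)+(2n-\xi)/D_n(\xi)$ and $k(1-2\xi)+2n/D_n(\xi)$ decrease in $\xi$. Hence, for $n\geq1$,
\begin{equation}\label{eq:XY}
\begin{aligned}
\Re\left[k(1-z)+\frac4{2n-z}\right]&\geq X_n:=k(1-\sigma)+\frac{2n-\sigma}{D_n(\sigma)},\\
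k(1-2\xi)+\frac{8n}{|2n-z|^2}&\geq Y_n:=k(1-2\sigma)+\frac{2n}{D_n(\sigma)}.
\end{aligned}
\end{equation}
Let $\mathcal E(v)$ be the sum in \eqref{eq:form} without the term $n=0$. In the appendix we give constants $0<\Gamma'<\Gamma$ such that
\begin{equation}\label{eq:Gamma}
\mathcal E(v)+\sum_{n\geq1}X_n|v_n|^2\geq\Gamma|v_1|^2,\qquad
\mathcal E(v)+\sum_{n\geq1}Y_n|v_n|^2\geq\Gamma'|v_1|^2
\end{equation}
for all $v\in D(N)$. The real part of $\sum_{n\geq1}(J_zv)_n\bar v_n=0$ then yields $|v_1|\leq e_0/(B_0+\Gamma)$. Furthermore,
\[
\mathcal Q\geq k(1-2\sigma)+\big(\sqrt{A_0}-\sqrt{B_0}\,|v_1|\big)^2+\Gamma'|v_1|^2.
\]
The right-hand side decreases in $|v_1|$ for $|v_1|\leq e_0/(B_0+\Gamma')$. Therefore
\begin{equation}\label{eq:Q0}
\mathcal Q\geq\mathcal Q_0:=k(1-2\sigma)+A_0\,\frac{\Gamma^2+B_0\Gamma'}{(B_0+\Gamma)^2},
\end{equation}
and $\mathcal Q_0>0$ by the table in the appendix.
\end{proof}

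\begin{prop}\label{prop:shear}
For $k\leq8$ the shear sector has no eigenvalue with $\Re\la\geq-\sigma$. For $k\geq9$ it has exactly one such eigenvalue $-z_*$. The number $z_*$ is real, satisfies $2/k<z_*<\min\{\sigma,8/k\}$, and $kz_*=C+O(1/k)$ with $C$ as in Theorem \ref{thm:gap}.
\end{prop}

\begin{proof}
If $J_zv=0$, then $0=\Im\langle zJ_zv,v\rangle=\eta\mathcal Q$. By Lemma \ref{lem:Q}, all eigenvalues with $\xi\leq\sigma$ are real.

For real $z\in(0,1)$ let $\tau(z)$ be the lowest eigenvalue of $J_z$. It is simple, and hence analytic in $z$. The form of $J_z$ is positive definite on $\{v_0=0\}$, so all other eigenvalues of $J_z$ are positive. We thus have to find the zeros of $\tau$. Since $e_0\neq0$,
\begin{equation}\label{eq:J00}
\tau(z)<(J_z)_{00}=\frac{(2-z)(kz-2)}z.
\end{equation}
So $\tau$ is negative near $0$, and any zero exceeds $2/k$. At a zero in $(0,\sigma]$ with eigenvector $v$, first order perturbation theory gives
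\[
z\tau'(z)\|v\|^2=\langle\partial_z(zJ_z)v,v\rangle=\mathcal Q>0.
\]
Hence $\tau$ has no zero in $(0,\sigma]$ if $\tau(\sigma)<0$, and exactly one if $\tau(\sigma)>0$. We now determine this sign. Lemma \ref{lem:test} is used with $\alpha=-\sigma$, $\beta=1-\sigma$, $c=-4$ and $2p=k$.

\smallskip\noindent\textbf{Case $k=1$}. Here $\tau(\sigma)<0$ by \eqref{eq:J00}.

\smallskip\noindent\textbf{Case $2\leq k\leq8$}. We take $\delta=4/(0.59(k+1))$, which gives
\[
W_n=k(0.41-\delta)+\frac{\delta(k+0.59-\delta)}{2n+1.41+\delta}.
\]
For $k\leq7$ we have $\delta>0.84$, and so $W_n\leq k\big(0.41-\delta+\frac\delta{1.41+\delta}\big)<0$. For $k=8$ we have $\delta=\frac{400}{531}$ and $W_n\leq W_0<-2.74+2.73<0$. Thus $\tau(\sigma)<0$.

\smallskip\noindent\textbf{Case $k=9$}. Using \eqref{eq:XY} and \eqref{eq:Gamma} with $\Gamma=8.4$, and minimizing over $v_1$, we get
\[
\langle J_\sigma v,v\rangle\geq\left[k(1-\sigma)-\frac4\sigma+\frac{A_0\Gamma}{B_0+\Gamma}\right]|v_0|^2\geq(4.05-7.28+3.25)|v_0|^2.
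\]
Thus $\tau(\sigma)>0$.

\smallskip\noindent\textbf{Case $10\leq k\leq15$}. The choice $\delta=\frac12$ gives $W_n=\frac k{4n+4}+\frac{15-k}{8n-2}$. This is non-negative for $n=0$ and positive for $n\geq1$. Thus $\tau(\sigma)>0$.

\smallskip\noindent\textbf{Case $k\geq16$}. For $8/k\leq z\leq\frac12$ we have $\tau(z)>k(1-z)-4/z\geq0$.

\smallskip
This proves the existence statements and the bounds on $z_*$, because $\sigma<8/k$ for $9\leq k\leq15$. For the asymptotics let $\Pi$ be the projection onto the index $0$, and write $J_{z_*}=kR-(4/z_*)\Pi$. By \eqref{eq:meixner} and $z_*<8/k$, the operator $R$ differs from $U(2N+1)U$ by a bounded operator of norm $O(1/k)$. The equation $J_{z_*}v=0$ gives $kz_*=4(R^{-1})_{00}$, and therefore
\[
kz_*=4\sum_{j\geq0}\frac{(1-q)^{p+1}w_j}{2j+1}+O(1/k)=4\int_0^1\left(1+\frac{1-s^2}k\right)^{-1-\frac k2}ds+O(1/k)=C+O(1/k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
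By Proposition \ref{prop:susy} and Lemmas \ref{lem:top} and \ref{lem:others}, the eigenvalues $0$ and $1$ occur only in the sectors of the corresponding symmetry modes, where the radial profile is unique. The same results show that all other eigenvalues in sectors with $\ell\neq1$ satisfy $\Re\la<-0.6$. It remains to compare the three sectors with $\ell=1$, using Lemma \ref{lem:top} and Proposition \ref{prop:shear}. Recall that the co-rotational and twist eigenvalues are real.

If $k=1$, then $\tilde\la_{1,1}\in(-0.5,-0.47)$, while $\la_1$ and all shear eigenvalues have real part below $-0.5$. If $k\geq2$, then $\tilde\la_{1,1}<-0.6$. For $2\leq k\leq8$ we have $\la_1>-0.59$, while all shear eigenvalues have real part below $-0.59$. For $k\geq9$ we have $-z_*>-\sigma$, while $\la_1$ and all other shear eigenvalues have real part below $-\sigma$.
\end{proof}

\section{Existence of non-real eigenvalues}

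\begin{proof}[Proof of Theorem \ref{thm:complex}]
We work in the sector $(k,-k)$ and write $z=1-k-\la=\xi+i\eta$. Now $A_n=2n+3k$, $e_0^2=6k(k+1)$, and \eqref{eq:J} becomes
\[
J_z=M+k(1-z)+4k(2N-z)^{-1},\qquad (J_z)_{00}=-\frac{k(z-2)^2}z.
\]
By Proposition \ref{prop:susy} and Lemma \ref{lem:rec}, it suffices to find $z$ with $\xi<2$, $\eta>0$ and $\ker J_z\neq\{0\}$. A superscript $(j)$ will denote the restriction of a matrix to the indices $n\geq j$.

The positive sequence $\varphi_n=U_{n0}$ satisfies $M\varphi=0$ and
\[
(MN\varphi)_n=(B_{n-1}-A_n)\varphi_n=k(2n-3)\varphi_n.
\]
The sequence $(N-1)\varphi$ vanishes at $n=1$, and $M-k$ maps it to $k(N-2)\varphi$. By \eqref{eq:barta}, $M^{(2)}-k$ is positive definite. Hence $J_z^{(2)}$ has positive definite real part, and is invertible, whenever $\xi\leq2$. Similarly, for real $z\in[0,2)$ and $n\geq1$,
\[
(J_z^{(1)}N\varphi)_n=k\left[2n-3+(1-z)n+\frac{4n}{2n-z}\right]\varphi_n\geq k\big[(3-z)n-1\big]\varphi_n>0,
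\]
so $J_z^{(1)}$ is positive definite for these $z$.

For $\xi\leq2$ and $z\neq2$, let $v=(v_n)_{n\geq1}$ be the unique vector in the domain of $J_z^{(1)}$ with $v_1=1$ and $(J_z^{(1)}v)_n=0$ for $n\geq2$. Define
\[
\Phi(z)=(J_z^{(1)}v)_1+\frac{6(k+1)z}{(z-2)^2}=\langle J_z^{(1)}v,v\rangle+\frac{6(k+1)z}{(z-2)^2}.
\]
This function is meromorphic near $\{\xi\leq2\}$. Its only pole there is $z=2$, where $\Phi(z)\sim12(k+1)(z-2)^{-2}$. If $z\neq0$ and we extend $v$ by $v_0=e_0/(J_z)_{00}$, then $(J_zv)_1=\Phi(z)$ and all other entries of $J_zv$ vanish. So we need a zero of $\Phi$ in the quadrant $\xi<2$, $\eta>0$.

We have $\Phi>0$ on $[0,2)$, because $J_z^{(1)}$ is positive definite there. For $z<0$ the whole matrix $J_z$ is positive definite, so $\Phi(z)=\langle J_zv,v\rangle>0$ as well. For $\eta>0$ and $\xi\leq2$,
\[
\Im\langle J_z^{(1)}v,v\rangle=-k\eta\sum_{n\geq1}\left(1-\frac4{|2n-z|^2}\right)|v_n|^2\leq-k\eta\left(1-\frac4{|2-z|^2}\right).
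\]
It follows that $\Im\Phi(z)\leq-k\eta+O(\eta|z|^{-2})<0$ for large $|z|$, and that
\[
\Im\Phi(2+i\eta)\leq-k\eta+\frac{4k-6(k+1)}\eta<0\qquad\text{for all }\eta>0.
\]

For small $\varepsilon>0$ we follow $\arg\Phi$ counterclockwise around the boundary of
\[
\Omega=\{z:\xi<2,\ \eta>0,\ \varepsilon<|z-2|<1/\varepsilon\}.
\]
It equals $0$ on the real segment, and it has reached $\pi+O(\varepsilon)$ at the end of the small arc. On the vertical segment and the large arc we have $\Im\Phi<0$, so the argument stays in $(\pi,2\pi)$ until we return to the real axis. There $\Phi>0$, so the final value is $2\pi$. By the argument principle, $\Phi$ has a zero in $\Omega$.
\end{proof}

\section{Appendix}

\subsection{The constants for the shear sector}
We prove \eqref{eq:Gamma} for $2\leq k\leq9$. Recall that $A_n=2n+k+2$ and $B_n=2(k+1)(n+1)$, and that $X_n$ and $Y_n$ are given by \eqref{eq:XY}. For $G>-B_n$, minimizing over $v_{n+1}$ shows that
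\[
\big|\sqrt{A_n}\,v_n-\sqrt{B_n}\,v_{n+1}\big|^2+G|v_{n+1}|^2\geq\frac{A_nG}{B_n+G}|v_n|^2.
\]
Let $Z$ stand for $X$ or $Y$. Suppose that a bounded sequence $(G_n)$ satisfies $G_{n+1}>-B_n$ and
\begin{equation}\label{eq:G}
G_n\leq Z_n+\frac{A_nG_{n+1}}{B_n+G_{n+1}},\qquad n\geq1.
\end{equation}
Summing over $n$ and telescoping gives $\mathcal E(v)+\sum_{n\geq1}Z_n|v_n|^2\geq G_1|v_1|^2$.

For $Z=X$ we put $G_n=0$ for $n\geq4$, which satisfies \eqref{eq:G} because $X_n>0$. For $Z=Y$ we put $G_n=2k(1-2\sigma)$ for $n\geq4$, which satisfies \eqref{eq:G} because $Y_n\geq G_n/2$ and $2A_n\leq B_n+G_{n+1}$. In both cases we define $G_3$, $G_2$ and $G_1$ by equality in \eqref{eq:G}. Rounding $G_1$ down to two decimals gives $\Gamma$ for $Z=X$ and $\Gamma'$ for $Z=Y$. The last row of the table is the resulting lower bound for $\mathcal Q_0$ in \eqref{eq:Q0}.
\[
\renewcommand{\arraystretch}{1.2}
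\begin{array}{c|cccccccc}
k&2&3&4&5&6&7&8&9\\ \hline
\Gamma&3.39&4.22&4.96&5.63&6.27&6.88&7.48&8.40\\
\Gamma'&2.25&2.43&2.48&2.46&2.39&2.28&2.15&2.76\\
\mathcal Q_0>&0.77&0.70&0.60&0.47&0.33&0.18&0.017&0.81
\end{array}
\]
In the tightest case, $k=8$, the values of $(G_3,G_2,G_1)$ are $(4.015\ldots,\,5.406\ldots,\,7.482\ldots)$ for $Z=X$, and $(-1.290\ldots,\,-0.424\ldots,\,2.155\ldots)$ for $Z=Y$.

\end{document}
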